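\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ent}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The shape of pentagram iterates]{The asymptotic shape of convex polygons under the pentagram map via Glick's operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
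The iterates of a convex polygon under the pentagram map shrink to a point, which Glick identified as an eigenvector of a conserved $3\times3$ matrix. We show that the rest of the spectrum of that matrix governs the shape of the iterates. For every convex $n$-gon with $n\geq5$, the diameter of the iterates rescaled to unit area grows exponentially, grows linearly or stays bounded, according to the Jordan type of the matrix, and we determine the limiting direction in the first two cases. This proves the convex case of Zwierzy\'nski's spectral-line conjecture. Flattening is not almost sure: for every $n\geq6$, the bounded case occurs on a non-empty open set.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{convex $n$-gon} $P=(v_i)_{i\in\ZZ/n\ZZ}$ is the sequence of vertices, in counterclockwise order, of a strictly convex polygon in $\RR^2$. For $n\geq5$, the short diagonals $v_{i-1}v_{i+1}$ bound a smaller convex $n$-gon $T(P)$. The map $T$ is the \emph{pentagram map} of Schwartz \cite{S1}. It commutes with projective transformations, and its action on projective classes of polygons is well understood: it is recurrent \cite{S2} and completely integrable \cite{OST,Soloviev}.

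Much less is known about the polygons $T^m(P)$ themselves. Schwartz \cite{S1} proved that they shrink to a point $X_1$. To describe that point, identify $\RR^2$ with the plane $z=1$ in $\RR^3$ and consider \emph{Glick's operator}
\[
L_P(v)=nv-\sum_{i\in\ZZ/n\ZZ}\frac{\det(v_{i-1},v,v_{i+1})}{\det(v_{i-1},v_i,v_{i+1})}\,v_i,\qquad v\in\RR^3.
\]
Glick \cite{Glick} showed that $L_{T(P)}=L_P$ and that $X_1$ is an eigenvector of $L_P$. The corresponding eigenvalue $\lambda_1$ is simple and dominant. Aboud and Izosimov \cite{AI} then interpreted $L_P$ as an infinitesimal monodromy.

These results leave open what $T^m(P)$ looks like under magnification. In \cite{Z}, Zwierzy\'nski rescales the iterates to constant area and proves flattening results for polygons whose orbit is generated, up to passing to an iterate, by a single projective transformation. Pentagons and hexagons are of that kind, but a general $n$-gon with $n\geq7$ is not. For $n\geq7$ and a real spectrum, he conjectures on the basis of experiments that the rescaled iterates of a convex polygon flatten along the line joining $X_1$ to the second eigenpoint $X_2$ of $L_P$ \cite[Conjecture 8.1(a)]{Z}. When $L_P$ has non-real eigenvalues, he reports that his experiments show no universal pattern.

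We determine here the behaviour of every convex polygon, with no genericity assumption. Call $P$ \emph{hyperbolic} if $L_P$ has three distinct real eigenvalues, \emph{parabolic} if $L_P$ is not diagonalizable over $\mathbb{C}$, and \emph{elliptic} otherwise. In the first two cases, let $\Lambda_P$ be the line joining $X_1$ to the eigenpoint (possibly at infinity) of the smallest eigenvalue of $L_P$. We measure the shape of the iterates by
\[
\delta_m=\frac{\diam T^m(P)}{\sqrt{\area T^m(P)}},\qquad
w_m=\max_{p\in T^m(P)}\frac{\dist(p,\Lambda_P)}{\sqrt{\area T^m(P)}}.
\]
The notation $s_m\asymp s'_m$ means that, for large $m$, the ratio $s_m/s'_m$ lies between two positive constants depending only on $P$. Our main result is as follows.

\begin{thm}\label{thm:main}
Let $P$ be a convex $n$-gon with $n\geq5$.
\begin{enumerate}[a)]
\item If $P$ is hyperbolic, there are constants $1<\theta_1\leq\theta_2$ such that $\theta_1^m\leq\delta_m\leq\theta_2^m$ for large $m$, and $w_m\asymp\delta_m^{-1}$.
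\item If $P$ is parabolic, then $\delta_m\asymp m$ and $w_m\asymp1$.
\item If $P$ is elliptic, then $\delta_m$ is bounded. More precisely, the polygons $T^m(P)$, rescaled about $X_1$ to unit area, stay in a compact set of convex $n$-gons.
\end{enumerate}
\end{thm}

For $n\geq7$, we prove that the smallest eigenvalue of a hyperbolic polygon is the second one in modulus. The convex case of Zwierzy\'nski's conjecture follows, with an exponential rate.

\begin{cor}\label{cor:conj}
Let $P$ be a convex $n$-gon with $n\geq7$. Suppose that $L_P$ has real eigenvalues with $|\lambda_1|>|\lambda_2|>|\lambda_3|$, and let $X_1,X_2,X_3$ be the eigenpoints. Translate and rescale each $T^m(P)$ so that it has the same barycenter $C$ and the same area as $P$. Then the diameters of these polygons tend to infinity, and the distances from their vertices to the line through $C$ parallel to $X_1X_2$ tend to zero, both exponentially fast. Their principal axes converge to that line.
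\end{cor}

Convexity is used throughout, and we make no claim about the non-convex polygons also considered in \cite{Z}.

The paper is organized as follows. In Section \ref{sec:notations}, we write a monodromy of $P$ as a product of $n$ homologies depending on a parameter. Its first Taylor coefficient gives Glick's operator, as in \cite{AI}, and our proof rests on the second coefficient. In Section \ref{sec:axis}, we attach to a real invariant line of $L_P$ through $X_1$ a matrix entry of that second coefficient. We prove that this entry is positive, and that it changes under $T$ by a positive multiple of the difference of two eigenvalues. Deducing hyperbolicity from a monotonicity property in this way is in the spirit of Johnson's theorem on Schr\"odinger operators \cite{Johnson}, which we do not use. Theorem \ref{thm:main} is proved in Section \ref{sec:shape}. Section \ref{sec:spectrum} contains the proof of Corollary \ref{cor:conj}. We also show there that the three types occur for every $n\geq6$, the hyperbolic and elliptic ones on open sets, and we treat polygons inscribed in an ellipse.

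\section{Notations and definitions}\label{sec:notations}

Throughout, $n\geq5$ and the indices of vertices are taken modulo $n$. We use the same letter for a line and for a linear form on $\RR^3$ defining it. A prime marks the objects attached to $T(P)$.

\subsection{Convex polygons and projectors}

Let $d_i$ be the linear form such that $d_i(v_{i-1})=d_i(v_{i+1})=0$ and $d_i(v_i)=1$. It is negative at the other vertices of $P$. We label the vertices of $T(P)$ by $q_i=d_i\cap d_{i+1}$. The form $d_i$ vanishes at $q_{i-1},q_i$ and is negative at the other vertices of $T(P)$. We shall often use that
\begin{equation}\label{eq:order}
v_{i-1},\ q_{i-1},\ q_i,\ v_{i+1}\quad\text{are distinct and lie in this order on }d_i.
\end{equation}

For a point $p$ and a line $\ell$ not containing $p$, let $\pi(p,\ell)$ be the projector $v\mapsto\ell(v)p/\ell(p)$ of $\RR^3$. It does not depend on the scalings of $p$ and $\ell$. The three projectors given by the vertices of a triangle and the opposite sides have sum $I$, and the product of any two of them is zero. We put
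\[
A_i=\pi(v_i,d_i),\qquad G=\sum_iA_i,\qquad\text{so that}\qquad L_P=nI-G.
\]

\subsection{The monodromy and its second coefficient}

Let $U_j=\pi(q_{j-1},d_{j+1})$ and $W_j=\pi(q_{j+1},d_j)$. The triangle with vertices $q_{j-1},q_j,q_{j+1}$ and the triangle with sides $d_j,d_{j+1},d_{j+2}$ give respectively
\begin{equation}\label{eq:triangles}
U_j+A'_j+W_j=I,\qquad A_{j+1}+U_{j+1}+W_j=I.
\end{equation}
Define the \emph{monodromy} $M_j(\eps)$ and its second coefficient $S_j$ by
\[
M_j(\eps)=(I+\eps A_{j+1})(I+\eps A_{j+2})\cdots(I+\eps A_{j+n})=I+\eps G+\eps^2S_j+\cdots.
\]
When a projective transformation is applied to $P$, all these operators are conjugated by it. The first identity of the next lemma is Glick's conservation law.

\begin{lem}\label{lem:lax}
One has $G'=G$ and, for every $j$,
\[
S_j=S_{j-1}+[G,A_j],\qquad S'_{j-1}=S_j+[G,U_j].
\]
\end{lem}

\begin{proof}
Since $U_jA'_j=A_{j+1}U_{j+1}=0$, the relations \eqref{eq:triangles} imply
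\[
(I+\eps U_j)(I+\eps A'_j)=(I+\eps A_{j+1})(I+\eps U_{j+1}).
\]
Using this $n$ times gives $(I+\eps U_j)M'_{j-1}=M_j(I+\eps U_j)$. By definition one also has $(I+\eps A_j)M_j=M_{j-1}(I+\eps A_j)$. It remains to compare the coefficients of $\eps$ and $\eps^2$.
\end{proof}

\subsection{Centered polygons}\label{subsec:centered}

Let $\ell_j=\det(v_j,v_{j+1},\cdot\,)$ be the sides of $P$. The triangles $v_{j-1}v_jv_{j+1}$ give
\begin{equation}\label{eq:positive}
L_P=\sum_j\bigl(\pi(v_{j-1},\ell_j)+\pi(v_{j+2},\ell_j)\bigr).
\end{equation}
At a non-zero vector of the cone over $P$, the forms $\ell_j$ are non-negative and at least three of them are positive. Hence $L_P$ sends that vector to the interior of the cone. By the Perron--Frobenius theorem for cones \cite[Chapter 1]{BP}, the spectral radius $\lambda_1$ of $L_P$ is an algebraically simple eigenvalue, larger than the moduli of the two others. It has an eigenvector in the interior of the cone and an eigenform which is positive on $P$. The same applies to each $T^m(P)$, with the same operator. The eigenpoint is therefore interior to all the polygons $T^m(P)$.

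The only other facts about the pentagram map that we need are the following.

\begin{thm}[Schwartz \cite{S1,S2}]\label{thm:schwartz}
Let $P$ be a convex $n$-gon. The diameter of $T^m(P)$ tends to $0$. Moreover, there is a compact subset of the space of convex $n$-gons which contains a projective image of $T^m(P)$ for every $m\geq0$.
\end{thm}

In particular, the eigenpoint of $\lambda_1$ is the limit point $X_1$.

\begin{defn}
A convex polygon is \emph{centered} if $X_1=(0,0,1)$ and if the coordinate $z$ is an eigenform of $L_P$ for $\lambda_1$.
\end{defn}

If $P$ is centered, so is $T(P)$, and $G$ is block diagonal. We denote by $B^\circ$ the upper left $2\times2$ block of an operator $B$. The group $\mathrm{GL}_2^+(\RR)$ acts on centered polygons.

Any convex polygon can be made centered: translate $X_1$ to the origin, then replace $z$ by the eigenform whose value at $X_1$ is $1$. This projective transformation depends continuously on $P$, and it is an orientation preserving diffeomorphism on a neighborhood of the convex hull of $P$. It changes $\delta_m$ and $w_m$ by bounded factors, and near $X_1$ it agrees to first order with its differential. It is thus enough to prove Theorem \ref{thm:main} for centered polygons.

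\begin{lem}\label{lem:compact}
Let $P$ be centered. There is a compact set $\cK$ of centered convex $n$-gons such that, for all $m\geq0$,
\[
T^m(P)=h_m(Q_m),\qquad Q_m\in\cK,\qquad h_m=\begin{pmatrix}a_m&t_m\\0&b_m\end{pmatrix},\qquad a_m,b_m>0.
\]
In particular, $\diam T^m(P)\asymp\|h_m\|$ and $\area T^m(P)\asymp a_mb_m$.
\end{lem}

\begin{proof}
Centering the polygons of the compact set of Theorem \ref{thm:schwartz} gives a compact set $\cK_0$. A projective transformation between two centered polygons conjugates their Glick operators, so it fixes the origin and the line at infinity. Since both polygons are counterclockwise, it belongs to $\mathrm{GL}_2^+(\RR)$. It is therefore the product of an upper triangular matrix with positive diagonal and a rotation, and one can take $\cK=\mathrm{SO}(2)\cdot\cK_0$.
\end{proof}

\section{The polygons with an invariant axis}\label{sec:axis}

In this section $P$ is centered and $e=(1,0,0)$ is an eigenvector of $G$. We then say that $P$ is \emph{axial}. The plane $y=0$ is invariant, so that
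\[
Ge=\mu e,\qquad y\circ G=\nu y,
\]
where $\mu,\nu$ are the eigenvalues of $G^\circ$. They may be equal. For an operator $B$ we write $\ent{B}=y(Be)$. One has
\begin{equation}\label{eq:entry}
\ent{I}=\ent{G}=0,\qquad\ent{[G,B]}=(\nu-\mu)\ent{B}.
\end{equation}
Let $y_i=y(v_i)$ and $r_i=d_i(e)$, so that $\ent{A_i}=y_ir_i$. The vertex $v_i$ lies to the right of the diagonal directed from $v_{i-1}$ to $v_{i+1}$. Thus $r_i$ is positive, zero or negative according as the height $y$ increases, is constant or decreases along the sequence \eqref{eq:order}. In particular, two consecutive numbers $r_i$ cannot both vanish.

\subsection{The maximum of the potential increases under $T$}

\begin{defn}
A \emph{potential} of $P$ is an $n$-periodic sequence $\ph$ such that $\ph_i-\ph_{i-1}=y_ir_i$. A \emph{peak} of $P$ is an index at which $\ph$ is maximal.
\end{defn}

Potentials exist because $\ent{G}=0$, and they are unique up to an additive constant. By \eqref{eq:triangles}, a potential $\ph$ of $P$ determines a potential $\ph'$ of $T(P)$ by either of the equivalent formulas
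\begin{equation}\label{eq:transport}
\ph'_{j-1}=\ph_j+\ent{U_j},\qquad\ph'_j=\ph_j-\ent{W_j}.
\end{equation}

\begin{lem}\label{lem:peak}
If $j$ is a peak of $P$, then $q_j$ is a highest or a lowest vertex of $T(P)$.
\end{lem}

\begin{proof}
One has $y_jr_j\geq0\geq y_{j+1}r_{j+1}$. If $r_j$ and $r_{j+1}$ were both positive, this would give $y_j\geq y_{j+1}$, whereas \eqref{eq:order} gives $y_j<y(q_j)<y_{j+1}$. If both were negative, one would get the same contradiction with the inequalities reversed. Thus $r_jr_{j+1}\leq0$, and the claim follows from the convexity of $T(P)$.
\end{proof}

Rotating $P$ by the angle $\pi$ changes none of the numbers $\ent{A_i},\ent{U_i},\ent{W_i},\ent{S_i}$. When studying a given peak $j$, we may therefore suppose that $q_j$ is a highest vertex.

\begin{prop}\label{prop:gamma}
The number $\gamma(P)=\max\ph'-\max\ph$ is positive.
\end{prop}

\begin{proof}
Let $j$ be a peak, with $q_j$ highest. The origin is interior to $T^2(P)$, hence to the convex hull of the points $q_k$, $k\neq j$. The highest of these points has positive height, and it can be taken to be $q_{j-1}$ or $q_{j+1}$.

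Suppose that it is $q_{j-1}$. Then $q_{j+1}$ is strictly lower than $q_j$, since otherwise three vertices would be collinear. Thus $r_{j+1}<0$ and
\[
\ph'_{j-1}-\ph_j=\frac{y(q_{j-1})\,r_{j+1}}{d_{j+1}(q_{j-1})}>0.
\]
If it is $q_{j+1}$, then in the same way $r_j>0$ and $\ph'_j-\ph_j=-y(q_{j+1})\,r_j/d_j(q_{j+1})>0$.
\end{proof}

\subsection{The second coefficient is positive at a peak}

By Lemma \ref{lem:lax} and \eqref{eq:entry}, the number
\begin{equation}\label{eq:constant}
\ent{S_j}-(\nu-\mu)\ph_j
\end{equation}
does not depend on $j$. Hence $\ent{S_j}$ has the same value at all peaks $j$. We denote that value by $\beta(P)$. Its sign is what will select one of the two invariant lines of a hyperbolic polygon.

\begin{prop}\label{prop:beta}
The number $\beta(P)$ is positive.
\end{prop}

The proof uses the partial sums
\[
F_k=\sum_{j=1}^{k-1}y_jd_j(v_k),\qquad F_k^*=\sum_{j=k+1}^{n}y_jd_j(v_k),\qquad1\leq k\leq n.
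\]
One has $F_1=F_2=F^*_{n-1}=F^*_n=0$. Evaluating $y\circ G=\nu y$ at $v_k$ and expanding $S_0=\sum_{1\leq j<k\leq n}A_jA_k$, one obtains
\begin{equation}\label{eq:F}
F_k+F_k^*=(\nu-1)y_k,\qquad\ent{S_0}=\sum_{k=1}^nF_kr_k.
\end{equation}

\begin{lem}\label{lem:abel}
Suppose that $0$ is a peak.
\begin{enumerate}[a)]
\item Let $3\leq k\leq n-1$. If $y_1>0$, $r_1\leq0$ and $r_2,\dots,r_{k-1}<0$, then $F_k<0$.
\item Let $2\leq k\leq n-2$. If $y_n>0$, $r_n\geq0$ and $r_{k+1},\dots,r_{n-1}>0$, then $F^*_k<0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $1\leq j\leq k-1$ such that $r_j<0$, put $\xi_j=d_j(v_k)/r_j$. Thus $\xi_{k-1}=0$ and $y_jd_j(v_k)=(\ph_j-\ph_{j-1})\xi_j$.

We claim that $\xi_j>\xi_{j+1}$ whenever $j\leq k-2$ and $r_j<0$. The linear form $d_j/r_j-d_{j+1}/r_{j+1}$ vanishes at $e$ and at $q_j$, so it defines the horizontal line through $q_j$. Its value at $q_{j+1}$, which is strictly lower than $q_j$, is $d_j(q_{j+1})/r_j>0$. It is therefore positive at every point lower than $q_j$. By \eqref{eq:order} and $r_{k-1}<0$, the point $v_k$ is lower than $q_{k-1}$, hence lower than $q_j$. This proves the claim.

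If $r_1<0$, summation by parts gives
\[
F_k=\sum_{j=1}^{k-2}(\ph_j-\ph_0)(\xi_j-\xi_{j+1}).
\]
All terms are non-positive, and the first one is negative because $\ph_1-\ph_0=y_1r_1<0$. If $r_1=0$, then $\ph_1=\ph_0$ and
\[
F_k=y_1d_1(v_k)+\sum_{j=2}^{k-2}(\ph_j-\ph_0)(\xi_j-\xi_{j+1}),
\]
which is negative because $d_1(v_k)<0$. This proves a).

For b), reflect $P$ in the $y$-axis and relabel its vertices by $i\mapsto n+1-i$. The result is an axial polygon for which $y_i,r_i,\ph_i,F_i$ are replaced by $y_{n+1-i},-r_{n+1-i},\ph_{n-i},F^*_{n+1-i}$, and a) applies to it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:beta}]
We may suppose that $0$ is a peak and that $q_0$ is a highest vertex of $T(P)$. Let $c$ be the largest index in $\{1,\dots,n-1\}$ such that $q_c$ is a lowest vertex. By convexity,
\[
r_k\leq0\quad\text{for }1\leq k\leq c,\qquad r_k\geq0\quad\text{for }c<k\leq n,
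\]
and these inequalities are strict except possibly for $k\in\{1,c,n\}$. Since the origin is interior to $T(P)$, applying \eqref{eq:order} to $d_0$, $d_1$ and $d_{c+1}$ gives
\[
y_1\geq y(q_0)>0,\qquad y_n\geq y(q_0)>0,\qquad y_c\leq y(q_c)<0.
\]
In particular $2\leq c\leq n-1$. Lemma \ref{lem:abel} now shows that
\[
F_k<0\quad\text{for }3\leq k\leq c,\qquad F_k^*<0\quad\text{for }c\leq k\leq n-2.
\]
Both $F_c$ and $F_c^*$ are thus non-positive, and at least one of them is negative. The first equation of \eqref{eq:F} with $k=c$ gives $\nu>1$. Using the same equation to eliminate $F_k$ for $k>c$, we get
\begin{equation}\label{eq:sum}
\beta(P)=\sum_{k=1}^{c}F_kr_k+\sum_{k=c+1}^{n}(-F_k^*)\,r_k+(\nu-1)(\ph_0-\ph_c).
\end{equation}
Every term on the right is non-negative.

Suppose that $\beta(P)=0$, so that every term vanishes. The last term shows that $c$ is a peak. The second sum shows that $c\geq n-2\geq3$. The first sum then shows that $r_3=0$, which forces $c=3$ and $n=5$. The peak we started from was arbitrary, so for every peak $j$, the index $j+3$ is a peak and $r_{j+3}=0$. It follows that $r_3=r_6=r_9=0$. As $n=5$, this gives $r_3=r_4=0$, a contradiction.
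\end{proof}

\subsection{The sequence $\beta(T^m(P))$}

Let $\beta_m=\beta(T^m(P))$ and $\gamma_m=\gamma(T^m(P))$. We use the notations of Lemma \ref{lem:compact}.

\begin{prop}\label{prop:recursion}
The polygons $Q_m$ are axial, and $Q_m$ has the same peaks as $T^m(P)$. One has
\[
\beta_{m+1}=\beta_m+(\nu-\mu)\gamma_m,\qquad\beta(Q_m)\asymp1,\qquad\beta_m\asymp\gamma_m\asymp b_m/a_m.
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:lax}, \eqref{eq:entry} and \eqref{eq:transport}, the constant \eqref{eq:constant} is the same for $(P,\ph)$ and for $(T(P),\ph')$. Evaluating it at peaks gives $\beta(T(P))-\beta(P)=(\nu-\mu)\gamma(P)$, hence the recursion.

Since $h_m$ is upper triangular, $Q_m$ is axial and
\[
\ent{h_mBh_m^{-1}}=\frac{b_m}{a_m}\ent{B}
\]
for every operator $B$. The peaks of $Q_m$ and $T^m(P)$ are therefore the same, and
\[
\beta_m=\frac{b_m}{a_m}\beta(Q_m),\qquad\gamma_m=\frac{b_m}{a_m}\gamma(Q_m).
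\]
The axial polygons of $\cK$ form a compact set, defined by $\ent{G}=0$. On that set, the functions $\gamma$ and $\beta=\ent{S_0}+(\nu-\mu)(\max\ph-\ph_0)$ are continuous, and they are positive by Propositions \ref{prop:gamma} and \ref{prop:beta}. Hence they lie between two positive constants.
\end{proof}

\section{The shape of the iterates}\label{sec:shape}

We now prove Theorem \ref{thm:main}. The polygon $P$ is centered. In each case we first put a $2\times2$ block in normal form by an element of $\mathrm{GL}_2^+(\RR)$, and then apply Lemma \ref{lem:compact}. The operators $G$ and $S_j$ of the polygons $Q_m$ are bounded, because $\cK$ is compact.

\subsection{Hyperbolic polygons flatten exponentially}

\begin{proof}[Proof of Theorem \ref{thm:main} a)]
We may suppose that $G^\circ=\mathrm{diag}(\mu,\nu)$ with $\mu<\nu$. Then $P$ is axial, the smallest eigenvalue of $L_P$ is $n-\nu$, and $\Lambda_P$ is the $y$-axis. By Proposition \ref{prop:recursion},
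\[
\frac{\beta_{m+1}}{\beta_m}-1=(\nu-\mu)\frac{\gamma_m}{\beta_m}\asymp1.
\]
Thus $b_m/a_m\asymp\beta_m$ lies between two increasing geometric sequences.

The upper right entry of the bounded matrix $h_m^{-1}G^\circ h_m$ is $(\mu-\nu)t_m/a_m$, so $t_m=O(a_m)$. It follows that $\diam T^m(P)\asymp b_m$, and that the maximum of $|x|$ on $T^m(P)$ is of order $a_m$. Since the area is of order $a_mb_m$, we obtain
\[
\delta_m\asymp\sqrt{b_m/a_m},\qquad w_m\asymp\sqrt{a_m/b_m}.\qedhere
\]
\end{proof}

\subsection{Parabolic polygons are sheared linearly}

\begin{proof}[Proof of Theorem \ref{thm:main} b)]
We may suppose that $G^\circ=\left(\begin{smallmatrix}\mu&\kappa\\0&\mu\end{smallmatrix}\right)$ with $\kappa\neq0$. Then $P$ is axial and $\Lambda_P$ is the $x$-axis. By Proposition \ref{prop:recursion}, the sequence $\beta_m$ is constant, hence $a_m\asymp b_m$ and $\gamma_m\asymp1$. Let $\ph^{(m)}$ be the potentials of the polygons $T^m(P)$ obtained from a potential of $P$ by iterating \eqref{eq:transport}. Then $\max\ph^{(m)}\asymp m$.

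Since $x\circ G=\mu x+\kappa y$, one has $x([G,B]e)=\kappa\ent{B}$ for every $B$. By Lemma \ref{lem:lax}, the number
\[
x\bigl(S_j(T^m(P))\,e\bigr)-\kappa\ph^{(m)}_j
\]
depends neither on $j$ nor on $m$. Let $j$ be a peak of $T^m(P)$. From $S_j(T^m(P))=h_mS_j(Q_m)h_m^{-1}$, we get
\[
\kappa\max\ph^{(m)}+O(1)=x\bigl(S_j(Q_m)\,e\bigr)+\frac{t_m}{a_m}\,\beta(Q_m).
\]
The first term on the right is bounded and $\beta(Q_m)\asymp1$, so $|t_m|\asymp m\,a_m$. The diameter of $T^m(P)$ is therefore of order $m\,a_m$, its area is of order $a_m^2$, and the maximum of $|y|$ on it is of order $a_m$.
\end{proof}

\subsection{Elliptic polygons keep a bounded shape}

\begin{proof}[Proof of Theorem \ref{thm:main} c)]
We first find a real $2\times2$ matrix $R$ without real eigenvalues such that the matrices $h_m^{-1}Rh_m$ are bounded. If $G^\circ$ has non-real eigenvalues, we take $R=G^\circ$.

Otherwise $G^\circ$ is scalar, and $[G,B]^\circ=0$ for every $B$. By Lemma \ref{lem:lax}, the block $R=S_j(T^m(P))^\circ$ depends neither on $j$ nor on $m$, and $h_m^{-1}Rh_m=S_j(Q_m)^\circ$ is bounded. Suppose that $R$ has a real eigenvector. After a rotation, we may assume that it is $e$. Then $P$ is axial and $\beta(P)=0$, which contradicts Proposition \ref{prop:beta}.

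In both cases, after a change of coordinates, $R=sI+s'J$, where $s'\neq0$ and $J$ is the rotation by a right angle. The identity
\[
h^{-1}Jh=\frac{J\,h^{\top}h}{\det h}
\]
shows that the matrices $h_m/\sqrt{\det h_m}$ stay in a compact subset of $\mathrm{SL}_2(\RR)$. The result follows, since $T^m(P)=h_m(Q_m)$ with $Q_m\in\cK$.
\end{proof}

\section{The spectrum of Glick's operator}\label{sec:spectrum}

\subsection{The smallest eigenvalue is the second in modulus}

The trace of $L_P$ is $2n$. For $n\geq7$, the following bound thus shows that the two eigenvalues other than $\lambda_1$ have a negative sum.

\begin{prop}\label{prop:perron}
For every convex $n$-gon with $n\geq6$, one has $\lambda_1\geq4n-12$.
\end{prop}

\begin{proof}
Let $\Delta_j=\det(v_{j-1},v_j,v_{j+1})$ and $p_j=\ell_j(X_1)>0$. For $2\leq k\leq n-1$, put
\[
E_k=\Bigl(\prod_j\frac{\ell_j(v_{j+k})}{\Delta_j}\Bigr)^{1/n},\qquad f_k=\sqrt{E_kE_{n+1-k}},
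\]
so that $E_2=E_{n-1}=1$. Applying $\ell_i$ to $L_PX_1=\lambda_1X_1$ and using \eqref{eq:positive}, we get
\[
\lambda_1=\sum_j\frac{p_j}{p_i}\Bigl(\frac{\ell_i(v_{j-1})}{\Delta_j}+\frac{\ell_i(v_{j+2})}{\Delta_{j+1}}\Bigr).
\]
Average over $i$, and apply the inequality of arithmetic and geometric means to each of the two kinds of terms, for each value of $j-i$. This gives
\begin{equation}\label{eq:means}
\lambda_1\geq2\sum_{k=2}^{n-1}E_k\geq2\sum_{k=2}^{n-1}f_k.
\end{equation}

For $3\leq k\leq n-2$, one has the Pl\"ucker relation
\[
\ell_j(v_{j+k})\,\ell_{j+1}(v_{j+k+1})=\ell_j(v_{j+k+1})\,\ell_{j+1}(v_{j+k})+\Delta_{j+1}\,\ell_{j+k}(v_{j+1}).
\]
The geometric mean is superadditive, so $E_k^2\geq E_{k-1}E_{k+1}+E_{n+1-k}$. Multiplying this by the same inequality for $n+1-k$ and using the Cauchy--Schwarz inequality, we obtain
\[
f_k^2\geq f_{k-1}f_{k+1}+f_k.
\]
The sequence $f_2,\dots,f_{n-1}$ is thus log-concave. It is also symmetric, so $f_k\geq f_3$ for $3\leq k\leq n-2$. In particular $f_4\geq f_3$, and therefore $f_3\geq f_2f_4/f_3+1\geq2$. By \eqref{eq:means}, $\lambda_1\geq2\bigl(2+2(n-4)\bigr)=4n-12$.
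\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
By Proposition \ref{prop:perron}, $\lambda_2+\lambda_3\leq12-2n<0$. Since $|\lambda_2|>|\lambda_3|$, the smallest eigenvalue is $\lambda_2$, and $\Lambda_P=X_1X_2$. The barycenter of $T^m(P)$ lies in its convex hull. After normalization, the diameter is therefore of order $\delta_m$, and the vertices are at distance $O(w_m)$ from the line through $C$ parallel to $\Lambda_P$. Theorem \ref{thm:main} a) gives the exponential rates. Finally, the second moment of the normalized polygon tends to infinity in the direction of $\Lambda_P$ and to zero in the orthogonal direction, which implies the convergence of the principal axes.
\end{proof}

\subsection{The three types occur for every $n\geq6$}

\begin{prop}\label{prop:types}
Let $n\geq6$. The hyperbolic convex $n$-gons and the elliptic convex $n$-gons both contain a non-empty open set, and there exist parabolic convex $n$-gons.
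\end{prop}

\begin{proof}
Take a convex $(n-3)$-gon and three of its sides, defined by forms $\ell_1,\ell_2,\ell_3$ which are positive on its interior. Choose a point $u_k$ in the interior of the side $\ell_k$. Given $\tau_1,\tau_2,\tau_3>0$ and a small $\eps>0$, add for each $k$ a vertex at distance $O(\eps)$ from $u_k$ at which $\ell_k=-\eps/\tau_k$. This gives a convex $n$-gon $P_{\tau,\eps}$. The projectors $A_i$ at the old vertices stay bounded as $\eps\to0$. Hence $\eps L_{P_{\tau,\eps}}$ converges, locally uniformly in $\tau$, to $v\mapsto\sum_k\tau_k\ell_k(v)u_k$.

In the basis $u_1,u_2,u_3$, the limit has entries $K_{jk}=\tau_j\ell_j(u_k)$, which vanish on the diagonal and are positive elsewhere. The ratio
\[
\omega=\frac{K_{12}K_{23}K_{31}}{K_{21}K_{32}K_{13}}
\]
does not depend on $\tau$. The three sides are not concurrent, so we may suppose that $\omega\neq1$ after moving $u_1$.

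Choose $\tau$ such that $K_{jk}K_{kj}=1$ for all $j\neq k$, and then multiply $\tau_3$ by a parameter $s\in(0,1]$. The characteristic polynomial of $K$ is
\[
X^3-(1+2s)X-s\bigl(\omega^{1/2}+\omega^{-1/2}\bigr).
\]
It has non-real roots for $s=1$, and three distinct real roots for a small $s=s_0>0$. Both conditions are open, which proves the first assertion.

For each small $\eps$, the discriminant of the characteristic polynomial of $L_{P_{\tau,\eps}}$ vanishes at some $s\in[s_0,1]$. Suppose that none of the polygons so obtained is parabolic. Then each of their Glick operators differs from a scalar by an operator of rank one. In the limit, $K-\lambda I$ has rank at most one for some $s$ and $\lambda$. This forces $\omega=1$, a contradiction.
\end{proof}

\subsection{Inscribed polygons}

For a polygon inscribed in an ellipse, exponential flattening can fail only in the scalar case.

\begin{prop}
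If a convex polygon $P$ is inscribed in an ellipse, then $L_P$ is diagonalizable over $\RR$. In particular, $\delta_m$ grows exponentially unless $L_P$ has a double eigenvalue, in which case $\delta_m$ is bounded.
\end{prop}

\begin{proof}
Identify $\RR^3$ with the polynomials of degree at most $2$ in such a way that $v_i$ is a positive multiple of $g_i=(X-s_i)^2$, with $s_i\in\RR$. Let $(\cdot,\cdot)$ be the symmetric bilinear form such that $((X-s)^2,g)=g(s)$. Its isotropic conic is the ellipse. One has $A_i=(g_i^*,\cdot)\,g_i$, where
\[
g_i^*=\frac{(X-s_{i-1})(X-s_{i+1})}{(s_i-s_{i-1})(s_i-s_{i+1})}.
\]
Thus $G$ is self-adjoint if and only if $\sum_ig_i\wedge g_i^*=0$. The Wronskian defines an isomorphism $\bigwedge^2\RR^3\to\RR^3$, which sends $g_i\wedge g_i^*$ to
\[
\frac{(X-s_{i-1})(X-s_i)}{s_i-s_{i-1}}-\frac{(X-s_i)(X-s_{i+1})}{s_{i+1}-s_i}.
\]
The sum over $i$ telescopes, so $G$ is self-adjoint. The eigenpoint $X_1$ lies inside the ellipse, hence the form is definite on its orthogonal complement, and $G$ is diagonalizable over $\RR$. The last assertion follows from Theorem \ref{thm:main}.
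\end{proof}

\end{document}
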